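\documentclass[letterpaper,11pt,oneside,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Intertwining in Stochastic Particle Systems\\ as a Change of Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

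\begin{abstract}
Petrov and Saenz showed that permutations of parameters in the fused
stochastic higher spin six vertex model are realized by Markov operators, for
any initial condition. They deduced couplings of whole trajectories and a time
reversal relation for the $q$-TASEP. We give a short self-contained proof of
these theorems, including the Yang--Baxter equation and the nonnegativity of
the cross vertex weights on which they rest.

Configurations are encoded by ordered monomials in an algebra with one family
of $q$-commutation relations. A vertex is then a change of basis, computed by
a binomial formula. Nonnegativity comes from a minimum principle on words in
two letters, and the $q$-TASEP relation is the commutator $[w\partial_w,w]=w$.
We use no fusion, representation theory, hypergeometric transformations, or
Poisson limits.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

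\section{Introduction}

\subsection{Overview}

In many solvable particle systems on $\Z$, every particle may be given its own
parameters. Petrov--Saenz \cite{PS24} discovered that the parameters of two
neighbors can be exchanged by a Markov operator which moves a single particle.
This extended earlier results for the step initial configuration
(Petrov--Saenz \cite{PS22}, Petrov \cite{Pet21}) to all initial
configurations, and from fixed times to trajectories.

The difficulty lies in two inputs. The first is the Yang--Baxter equation for
vertex weights given by a ${}_4\phi_3$ series. In \cite{PS24} it is obtained
from the six vertex equation by fusion and continuation in the spins, and this
relies on the identification of the fused weights with the series
(Mangazeev \cite{Man14}, Corwin--Petrov \cite{CP16}). The second is the
nonnegativity of the cross vertex weights. It is reduced to an argument of
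Bufetov--Mucciconi--Petrov \cite{BMP21} based on Watson's transformation.

Here we prove both inputs from scratch and derive the main theorems of
\cite{PS24} from them. The only summation formula we quote is the $q$-binomial
theorem. Statement numbers in \cite{PS24} refer to its arXiv version of
December 2022. Products of Markov operators are written in the order in which
the steps are performed.

\subsection{Intertwining relations for stochastic vertex models}

Let $T$ be the transfer matrix of the fused stochastic higher spin six vertex
model, with horizontal spin $J$ and parameters $(u_k,s_k)_{k\ge0}$. Write
$T_{\sigma_{n-1}}$ for the transfer matrix with the parameters of indices
$n-1$ and $n$ exchanged, and $T_{\mathsf{sh}}$ for the one with $(u_0,s_0)$
removed. The swap operator $P^{(n)}$ and the shift operator $B$ are those of
\cite{PS24}, and we recall them in Section~\ref{sec:intertwining}. The
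parameter range $\mathcal R$ (Definition~\ref{def:R}) contains the one
in \cite{PS24}.

\begin{theorem}[Theorems \ref{thm:swap} and \ref{thm:shift} in the text]
\label{thm:main}
If $(u_n/u_{n-1},s_{n-1},s_n)\in\mathcal R$, then $P^{(n)}$ is a Markov
operator. If $(u_n/u_0,s_0,s_n)\in\mathcal R$ for all $n\ge1$, then so is $B$.
Under these respective conditions,
\[
 TP^{(n)}=P^{(n)}T_{\sigma_{n-1}},\qquad TB=BT_{\mathsf{sh}}.
\]
\end{theorem}

This is the main structural result of that paper
\cite[Proposition 4.2, Theorem 4.7]{PS24}.

\subsection{Continuous time and couplings of trajectories}

The other two main results, \cite[Theorems 5.6 and 7.9]{PS24}, are as follows.

\begin{theorem}[Theorem \ref{thm:qTASEP} in the text]
The semigroups $T(t)$ of the homogeneous $q$-TASEP and $B(\tau)$ of the
backwards $q$-TASEP satisfy $T(t)B(\tau)=B(\tau)T(e^{-\tau}t)$ for all
$t,\tau\ge0$.
\end{theorem}

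\begin{theorem}[Theorem \ref{thm:coupling} in the text]
Take any bijectivisation of the Yang--Baxter equation. Rewriting history from
future to past turns a trajectory of $T$ started at $\hat\g$ into a trajectory
of $T_{\sigma_{n-1}}$ with initial law $P^{(n)}(\hat\g,\cdot)$. Rewriting
history from past to future performs the opposite transformation.
\end{theorem}

The statements on two cars and on Poisson processes,
\cite[Theorems 1.2 and 1.3]{PS24}, are proved in Section~\ref{sub:cars}. We do
not revisit the remaining specializations in \cite{PS24}, or the explicit
rewriting dynamics of its Sections 8--10.

\subsection{Method and earlier work}

To site $k$ we attach a polynomial $e_k(w)$, and to a configuration $\g$ the
noncommutative monomial $\cdots[e_2]^{g_2}[e_1]^{g_1}$. The symbols $[f]$ are
linear in $f$ and satisfy $[h][wh]=q\,[wh][h]$. Exchanging two neighboring
lines changes two of the polynomials. Both lie in a plane spanned by some $h$
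and $wh$, so the resulting change of monomials involves only two $q$-commuting
variables. Its coefficients are the vertex weights. The two sides of the
Yang--Baxter equation are then two computations of one change of basis.

Several ideas here are borrowed. Tarasov--Varchenko \cite{TV97} showed, using
the quantum affine algebra, that trigonometric $R$-matrices are transition
matrices between bases of weight functions. Our monomials become such
functions after symmetrization. See also Borodin--Petrov \cite{BP18} and, for
a shuffle algebra treatment of the rational case, Yang--Zinn-Justin
\cite{YZ24}. Our relation, once polarized, is Drinfeld's quadratic relation in
the quantum loop algebra \cite{Dri87}, and the symmetrization is the
Hall--Littlewood one \cite[Chapter III]{Mac95}. Povolotsky \cite{Pov13}
obtained the $q$-Hahn weights from a noncommutative binomial formula, and
\eqref{eq:BA} below is his quadratic relation. Rosengren \cite{Ros07}
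computed $6j$-symbols as connection coefficients by applying a binomial
formula twice. We follow his method in Lemma~\ref{lem:binomial} and
Proposition~\ref{prop:connection}. Factorizations of the $R$-matrix into two
$q$-Hahn weights appear in Bosnjak--Mangazeev \cite{BM16}. Labeling lines by
pairs $(a,b)$ follows Korotkikh \cite{Kor24}; see also Gavrilova--Korotkikh
\cite{GK26}. The coupling construction goes back to Diaconis--Fill
\cite{DF90} and Bufetov--Petrov \cite{BuP19}.

Our contribution is to place the two-variable computation inside the
three-line algebra. This identifies the transition matrices with the explicit
weights without representation theory, and linear independence is checked
simply at $q=1$. We have not seen the nonnegativity argument of
Section~\ref{sub:nonneg} or the commutator argument of
Section~\ref{sec:qTASEP} elsewhere.

\subsection{Outline}

Section~\ref{sec:model} describes the model. Section~\ref{sec:YBE} proves the
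Yang--Baxter equation and nonnegativity, and Section~\ref{sec:intertwining}
deduces Theorem~\ref{thm:main}. Section~\ref{sec:qTASEP} treats the $q$-TASEP,
and Section~\ref{sec:coupling} treats the couplings.

\section{Stochastic higher spin six vertex model}
\label{sec:model}

In probabilistic statements, $q\in[0,1)$. Algebraic identities are identities
of rational functions, and may be specialized wherever their denominators do
not vanish. We abbreviate $(a)_n=(a;q)_n=\prod_{r=0}^{n-1}(1-aq^r)$, set
$(a)_{-n}=1/(aq^{-n})_n$, and write $\qb mk=\frac{(q)_m}{(q)_k(q)_{m-k}}$,
which is zero unless $0\le k\le m$.

\subsection{The $q$-deformed beta-binomial distribution}

For $0\le k\le m$, put
\begin{equation}\label{eq:phi}
 \varphi_{\mu,\nu}(k\mid m)=\qb mk\,\frac{(\mu)_{m-k}}{(\nu)_m}
 \prod_{r=0}^{k-1}(\mu-\nu q^r),
\end{equation}
and let $\varphi_{\mu,\nu}(k\mid m)=0$ for other $k$. These numbers are
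nonnegative if $0\le\mu\le1$, $\nu\le\mu$, and $\nu<1$. Denote their limit as
$m\to\infty$ by $\varphi_{\mu,\nu}(k\mid\infty)$. The $q$-binomial theorem
\cite[Section 1.3]{GR04} states that
$\sum_{k\ge0}(q)_k^{-1}\prod_{r<k}(\mu-\nu q^r)=(\nu)_\infty/(\mu)_\infty$
for $|\mu|<1$. In other words, $\sum_k\varphi_{\mu,\nu}(k\mid\infty)=1$.

The next lemma is a form of the $q$-Pfaff--Saalsch\"utz sum.

\begin{lemma}\label{lem:binomial}
We have
$\displaystyle (cw)_m=\sum_{k=0}^m\varphi_{c/a,\,b/a}(k\mid m)\,
(aw)_k\,(bq^kw)_{m-k}$.
\end{lemma}

\begin{proof}
Rescale $w$ so that $(a,b,c)=(1,\nu,\mu)$, and use induction on $m$. The case
$m=0$ is trivial. Take the identity for $m$ with $q\nu$ in place of $\nu$, and
multiply its $k$-th term by
\[
 1-\mu q^mw=\frac{1-\mu q^{m-k}}{1-\nu}\,(1-\nu q^kw)
 +\frac{\mu q^{m-k}-\nu}{1-\nu}\,(1-q^kw).
\]
The resulting coefficient of $(w)_k(\nu q^kw)_{m+1-k}$ is
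$(\mu)_{m+1}/(\nu)_{m+1}$ for $k=0$. For $k\ge1$ it is
\[
 \frac{(\mu)_{m+1-k}}{(\nu)_{m+1}}\prod_{r=1}^{k-1}(\mu-\nu q^r)\cdot
 \biggl\{(\mu-\nu q^k)\qb mk+(\mu q^{m+1-k}-\nu)\qb m{k-1}\biggr\}.
\]
By the two $q$-Pascal rules, the expression in braces is $(\mu-\nu)\qb{m+1}k$.
\end{proof}

\subsection{Stochastic vertex weights}

At a vertex, $i$ paths enter from below and $j$ from the left, while $i'$ exit
upwards and $j'$ to the right. Define
\begin{equation}\label{eq:W}
 W_{\mu,\nu,\kappa}(i,j;i',j')=\mathbf 1_{i+j=i'+j'}\sum_{k=0}^{i}
 \varphi_{\mu,\,q^j\nu}(k\mid i)\;\varphi_{q^{i-k}\kappa,\,\nu}(j'-k\mid j).
\end{equation}
This is a polynomial in $q,\mu,\nu,\kappa$ divided by $(\nu)_{i+j}$.

\begin{proposition}\label{prop:connection}
For all $i,j\ge0$,
\begin{equation}\label{eq:connection}
 (\mu w)_i\,(\kappa q^iw)_j=\sum_{i',j'}W_{\mu,\nu,\kappa}(i,j;i',j')\,
 (w)_{j'}\,(\nu q^{j'}w)_{i'}.
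\end{equation}
In particular, $\sum_{i',j'}W_{\mu,\nu,\kappa}(i,j;i',j')=1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:binomial} gives the first expansion below and, for each $k$,
the second:
\begin{align*}
 (\mu w)_i&=\sum_k\varphi_{\mu,\,q^j\nu}(k\mid i)\,(w)_k\,
 (\nu q^{j+k}w)_{i-k},\\
 (\kappa q^iw)_j&=\sum_l\varphi_{q^{i-k}\kappa,\,\nu}(l\mid j)\,(q^kw)_l\,
 (\nu q^{k+l}w)_{j-l}.
\end{align*}
The four Pochhammer symbols multiply to $(w)_{k+l}(\nu q^{k+l}w)_{i+j-k-l}$.
This proves \eqref{eq:connection}. Setting $w=0$ gives the last claim.
\end{proof}

The weights in \cite[Section 2.2]{PS24} are the rational functions of
$q,q^J,u,s$ given, for $i+j=i'+j'$, by
\begin{multline}\label{eq:L}
 L^{(J)}_{u,s}(i,j;i',j')=
 \frac{(-1)^iq^{\binom i2+ij}u^is^{j+j'-i'}(u/s)_{j'-i}}
 {(q)_{i'}(su)_{i+j}(q^{J+1-j})_{j-j'}}
 \sum_{m=0}^{i'}\frac{q^m(q^{-i'})_m(q^{-i})_m}{(q)_m}\\
 \times(q^Jsu)_m(qs/u)_m(s^2q^m)_{i'-m}(q^{1+j'-i+m})_{i'-m}
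 (q^{J+1-i-j+m})_{i'-m},
\end{multline}
and equal to zero otherwise. They agree with \eqref{eq:W} term by term.

\begin{proposition}\label{prop:L}
We have $L^{(J)}_{u,s}=W_{q^Jsu,\,su,\,s^2}$. If $J\in\Z_{\ge1}$, $u\ge0$,
$s\in(-1,0]$, and $j\le J$, then these weights are nonnegative and vanish for
$j'>J$.
\end{proposition}

\begin{proof}
Put $k=i-m$ and $l=j'-k$, so that $i'-m=j-l$. The $m$-th term of \eqref{eq:L}
vanishes unless $k,l\ge0$. Reversing the order of factors in Pochhammer
symbols gives
\begin{align*}
 \frac{q^m(q^{-i'})_m(q^{-i})_m(q^{1+l})_{j-l}}{(q)_m(q)_{i'}}
 &=q^{m(m-i-i')}\qb ik\qb jl,\\
 \frac{(q^{J+1-j-k})_{j-l}}{(q^{J+1-j})_{j-j'}}=(q^{J+1-j-k})_k
 &=(-su)^{-k}q^{-jk-\binom k2}\prod_{r<k}(q^Jsu-q^{j+r}su),\\
 (u/s)_{l-m}\,(qs/u)_m
 &=(-s/u)^mq^{\binom{m+1}2}(q^ms^2)^{-l}\prod_{r<l}(q^ms^2-q^rsu).
\end{align*}
Hence the $m$-th term of \eqref{eq:L} is the $k$-th term of \eqref{eq:W} times
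\[
 (-1)^{i+k+m}\;u^{i-k-m}\;s^{j+j'-i'-k+m-2l}\;q^{m(m+j-i'-l)}=1.
\]

For the second claim, note that $su\le0$. So the product
$\prod_{r<k}su\,(q^J-q^{j+r})$ is nonnegative for $k\le J-j$, and it is zero
for $k>J-j$. All other factors in \eqref{eq:W} are nonnegative. A nonzero term
thus has $j'=k+l\le(J-j)+j$.
\end{proof}

\subsection{Particle system}
\label{sub:system}

Let $\Omega$ be the set of sequences $\g=(g_1,g_2,\ldots)$ of nonnegative
integers, with the convention $g_0=\infty$. Let $\mathscr G\subset\Omega$
consist of the finitely supported sequences. Elements of $\mathscr G$
correspond to exclusion configurations $x_1>x_2>\cdots$ via
$x_n=-n+\sum_{k\ge n}g_k$, so every statement about $\mathscr G$ is also one
about exclusion processes.

Fix $J\in\Z_{\ge1}$, $u_k\ge0$, and $s_k\in(-1,0]$ for $k\ge0$. One step
$\g\to\g'$ of the \emph{transfer matrix} $T$ is as follows. First sample
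$h_0\in\{0,\ldots,J\}$ from
\begin{equation}\label{eq:h0}
 \varphi_{q^Js_0u_0,\,s_0u_0}(h_0\mid\infty)
 =\lim_{m\to\infty}L^{(J)}_{u_0,s_0}(m,0;m-h_0,h_0).
\end{equation}
Then, for $k=1,2,\ldots$, sample $(g_k',h_k)$ from
$L^{(J)}_{u_k,s_k}(g_k,h_{k-1};g_k',h_k)$. This defines a Markov operator
on~$\Omega$.

At a vertex with $i=0$, the number of horizontal paths cannot grow. If
$j\ge1$, it stays the same with probability
\begin{equation}\label{eq:escape}
 W_{\mu,\nu,\kappa}(0,j;0,j)=\prod_{r<j}\frac{\kappa-\nu q^r}{1-\nu q^r}
 \le\frac{\kappa-\nu}{1-\nu}
 \qquad(0\le\kappa<1,\ \nu\le\kappa).
\end{equation}
Therefore $T$ preserves $\mathscr G$ under the condition imposed in
\cite{PS24}, namely
\begin{equation}\label{eq:tailT}
 \limsup_{k\to\infty}\frac{s_k^2-s_ku_k}{1-s_ku_k}<1.
\end{equation}

\section{Yang--Baxter equation and cross vertex weights}
\label{sec:YBE}

\subsection{Ordered monomials}

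Let $X,Y$ satisfy $YX=qXY$, with $q\in(0,1)$ or $q$ an indeterminate, and put
$\ell_c=Y-cX$. One such pair is $Y=\Theta$, $X=w\Theta$, where
$(\Theta f)(w)=f(qw)$. For this pair,
\begin{equation}\label{eq:dictionary}
 \ell_{c_1}\ell_{c_2}\cdots\ell_{c_N}
 =(1-c_1w)(1-c_2qw)\cdots(1-c_Nq^{N-1}w)\,\Theta^N.
\end{equation}
For any pair, a word of length $N$ can be reduced to a combination of the
$X^kY^{N-k}$. For this particular pair, the operators
$X^kY^{N-k}=q^{\binom k2}w^k\Theta^N$ are linearly independent. So a linear
relation among the polynomials in \eqref{eq:dictionary} holds among the
corresponding words for \emph{every} pair with $YX=qXY$. Thus
Lemma~\ref{lem:binomial} and Proposition~\ref{prop:connection} (with $w$
replaced by $a'w$) become
\begin{align}
 \ell_c^{\,m}&=\sum_k\varphi_{c/a,\,b/a}(k\mid m)\,
 \ell_a^{\,k}\,\ell_b^{\,m-k},\label{eq:ncbinomial}\\
 \ell_a^{\,i}\,\ell_{b'}^{\,j}&=\sum_{i',j'}
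 W_{a/a',\,b/a',\,b'/a'}(i,j;i',j')\,
 \ell_{a'}^{\,j'}\,\ell_b^{\,i'}.\label{eq:ncW}
\end{align}

Now let $F$ be a field of characteristic zero, and let $K=F(q)$ with $q$ an
indeterminate.

\begin{definition}
Let $\mathcal A$ be the $K$-algebra generated by symbols $[f]$, $f\in K[w]$,
which are $K$-linear in $f$, subject to the relations
\begin{equation}\label{eq:relation}
 [h]\,[wh]=q\,[wh]\,[h],\qquad h\in K[w].
\end{equation}
\end{definition}

For every $h$ we may apply \eqref{eq:ncbinomial}--\eqref{eq:ncW} with $Y=[h]$,
$X=[wh]$, and $\ell_c=[(1-cw)h]$.

\begin{lemma}\label{lem:independence}
Let $e_1,\ldots,e_n\in F[w]$ be linearly independent. Then the monomials
$[e_n]^{g_n}\cdots[e_1]^{g_1}$, $g\in\Z_{\ge0}^n$, are linearly independent in
$\mathcal A$.
\end{lemma}

\begin{proof}
On words of length $N$ define
\[
 S\bigl([f_1]\cdots[f_N]\bigr)=\sum_{\pi\in\mathfrak S_N}\pi\biggl(
 f_1(w_1)\cdots f_N(w_N)\prod_{r<t}\frac{w_r-qw_t}{w_r-w_t}\biggr),
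\]
where $\pi$ permutes the variables. Insert $[h][wh]-q[wh][h]$ at places
$r,r+1$. The function being symmetrized is then
$(w_{r+1}-qw_r)(w_r-qw_{r+1})/(w_r-w_{r+1})$ times a function symmetric in
$w_r,w_{r+1}$. It is antisymmetric in these two variables, so the sum
vanishes. Hence $S$ is well defined on the length $N$ part of $\mathcal A$.

Suppose there is a nontrivial relation among the monomials. We may assume that
all its terms have length $N$, and that its coefficients lie in $F[q]$ and do
not all vanish at $q=1$. Apply $S$ and set $q=1$. We get a nontrivial relation
among the plain symmetrizations of the products
$e_{k_1}(w_1)\cdots e_{k_N}(w_N)$ with $k_1\ge\cdots\ge k_N$. This is
impossible: the products over all $(k_1,\ldots,k_N)$ are linearly independent,
and different symmetrizations involve disjoint sets of them.
\end{proof}

\subsection{Yang--Baxter equation}

Give each line a label $p=(a,b)$. When a line labeled $p$ crosses its right
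neighbor labeled $p'=(a',b')$, the path counts in the (left, right) positions
change from $(j,i)$ to $(i',j')$ with weight
$W_{a/a',\,b/a',\,b'/a'}(i,j;i',j')$. Let $\check R_1(p,p')$ and
$\check R_2(p,p')$ be the matrices on $\Z_{\ge0}^3$ which apply this rule in
positions $1,2$ and in positions $2,3$, respectively. They preserve the total
number of paths.

\begin{proposition}[Yang--Baxter equation]\label{prop:YBE}
For labels $p_k=(a_k,b_k)$, $k=1,2,3$, we have
\begin{equation}\label{eq:YBE}
 \check R_1(p_1,p_2)\,\check R_2(p_1,p_3)\,\check R_1(p_2,p_3)
 =\check R_2(p_2,p_3)\,\check R_1(p_1,p_3)\,\check R_2(p_1,p_2).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the field of rational functions over $\mathbb Q$ in the $a_k,b_k$.
Put
\[
 e_1=(1-b_2w)(1-b_3w),\qquad e_2=(1-a_1w)(1-b_3w),\qquad
 e_3=(1-a_1w)(1-a_2w).
\]
These are linearly independent, since only $e_1$ is nonzero at $w=1/a_1$ and
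$e_2,e_3$ are not proportional. Let $\m(p_1,p_2,p_3)$ be the column vector
with entries $[e_3]^{g_3}[e_2]^{g_2}[e_1]^{g_1}$, $g\in\Z_{\ge0}^3$.

Take $h=1-b_3w$. Then $([e_2],[e_1])=(\ell_{a_1},\ell_{b_2})$. Exchanging
$p_1$ and $p_2$ turns this pair into $(\ell_{a_2},\ell_{b_1})$ and leaves
$e_3$ unchanged. Next take $h=1-a_1w$. Then
$([e_3],[e_2])=(\ell_{a_2},\ell_{b_3})$. Exchanging $p_2$ and $p_3$ turns this
pair into $(\ell_{a_3},\ell_{b_2})$ and leaves $e_1$ unchanged. So
\eqref{eq:ncW} says that
\[
 \m(p_1,p_2,p_3)=\check R_1(p_1,p_2)\,\m(p_2,p_1,p_3)
 =\check R_2(p_2,p_3)\,\m(p_1,p_3,p_2),
\]
and the same holds for every ordering of the labels. Therefore each side of
\eqref{eq:YBE}, applied to $\m(p_3,p_2,p_1)$, gives $\m(p_1,p_2,p_3)$. The
entries of $\m(p_3,p_2,p_1)$ are linearly independent by
Lemma~\ref{lem:independence}, so the two sides are equal.
\end{proof}

To return to the model, take
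\begin{equation}\label{eq:labels}
 p_1=(q^J,1),\qquad p_2=\Bigl(\frac1{su},\frac su\Bigr),\qquad
 p_3=\Bigl(\frac1{s'u'},\frac{s'}{u'}\Bigr),\qquad u'=zu.
\end{equation}
By Proposition~\ref{prop:L}, the crossings $(p_1,p_2)$ and $(p_1,p_3)$ have
weights $L^{(J)}_{u,s}$ and $L^{(J)}_{u',s'}$. The crossing $(p_2,p_3)$ has
weights $W_{\mu,\nu,\kappa}$ with
\begin{equation}\label{eq:cross}
 (\mu,\nu,\kappa)=(zs'/s,\ zss',\ s'^2).
\end{equation}
These are the \emph{cross vertex weights} $R_{z,s,s'}$ of \cite{PS24}, defined
there as $L^{(I)}_{sz,s'}$ with $q^I$ replaced by $s^{-2}$. In the variables
$q,q^J,su,\mu,s^2,s'^2$, the only denominators in \eqref{eq:YBE} are
Pochhammer symbols of $su$, $s'u'=\mu su$, and $\nu=\mu s^2$. Hence the
equation remains valid when $q$ or any of these variables vanishes.

\subsection{Nonnegativity}
\label{sub:nonneg}

\begin{definition}\label{def:R}
Call $(\mu,\nu,\kappa)$ \emph{admissible} if $0\le\nu\le\mu\le1$,
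$\nu\le\kappa<1$, and one of the following holds:
\[
 \text{(a) }\ \nu\le q;\qquad\quad \text{(b) }\ \kappa\le\mu;\qquad\quad
 \text{(c) }\ q=0\ \text{ and }\ \nu(1-\mu)\le\mu(1-\kappa).
\]
Let $\mathcal R$ be the set of $(z,s,s')$ with $z\ge0$ and $s,s'\in(-1,0]$ for
which the triple \eqref{eq:cross} is admissible.
\end{definition}

For $s,s'\ne0$, the first two conditions say that $0\le z\le\min\{s/s',s'/s\}$.
The range in \cite[Definition 3.6]{PS24} has three parts. The part
$z\le q/(ss')$ falls under (a). The part $z=s'/s$, $|s'|\le|s|$ falls under
(b). The part $q=0$, $s^2+s'^2\le1+zss'$ falls under (c), because
$\nu=\mu s^2$.

\begin{proposition}\label{prop:nonneg}
If $(\mu,\nu,\kappa)$ is admissible, then all weights $W_{\mu,\nu,\kappa}$ are
nonnegative.
\end{proposition}

\begin{proof}
First let $q>0$, and work with the operators \eqref{eq:dictionary}. Call the
words $\ell_1^{\,k}\ell_\nu^{\,N-k}$ \emph{ordered}. Their polynomials
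$(w)_k(\nu q^kw)_{N-k}$ form a basis in degrees at most $N$, since the $k$-th
one vanishes at $w=q^{-r}$ for $r<k$ but not for $r=k$. By \eqref{eq:ncW}, we
must show that $\ell_\mu^{\,i}\ell_\kappa^{\,j}$ is a nonnegative combination
of ordered words.

(a) Both $\ell_\mu$ and $\ell_\kappa$ are convex combinations of $\ell_1$ and
$\ell_\nu$, so it suffices to treat words $\omega$ of length $N=i+j$ in these
two letters. Comparing quadratic polynomials, we find
\begin{equation}\label{eq:BA}
 \ell_\nu\ell_1=\frac{\nu(1-q)}{1-q\nu}\,\ell_1\ell_1
 +\frac{q-\nu}{1-q\nu}\,\ell_1\ell_\nu+\frac{1-q}{1-q\nu}\,\ell_\nu\ell_\nu.
\end{equation}
This is a convex combination, and its last coefficient is positive. Fix an
ordered word, and let $c(\omega)$ be its coefficient in the expansion of
$\omega$. Among the words minimizing $c$, choose one with the fewest letters
$\ell_1$. If it contained $\ell_\nu\ell_1$, then by \eqref{eq:BA} the word
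with $\ell_\nu\ell_\nu$ in that place would also minimize $c$, a
contradiction. So the chosen word is ordered, and the minimum of $c$ is $0$
or~$1$.

(b) By \eqref{eq:ncbinomial},
$\ell_\mu^{\,i}\ell_\kappa^{\,j}=\sum_{k,l}\varphi_{\mu,\kappa}(k\mid i)\,
\varphi_{\kappa,\nu}(l\mid i+j-k)\,\ell_1^{\,k+l}\ell_\nu^{\,i+j-k-l}$, and
all coefficients are nonnegative.

(c) Now let $q=0$. Then each of (a) and (b) implies (c). If $i=0$ or $j=0$,
then \eqref{eq:W} reduces to $\varphi_{\kappa,\nu}$ or $\varphi_{\mu,\nu}$.
Let $i,j\ge1$. The first factor in \eqref{eq:W} is $\mu^k(1-\mu)$ for $k<i$
and $\mu^i$ for $k=i$. For $k=i$ the second factor is nonnegative, and equals
$(1-\kappa)/(1-\nu)$ at $j'=i$. For $k<i$ it equals $1/(1-\nu)$ at $j'=k$,
equals $-\nu/(1-\nu)$ at $j'=k+1$, and vanishes otherwise. So negative terms
occur only for $1\le j'\le i$, and there
\[
 (1-\nu)\,W_{\mu,\nu,\kappa}(i,j;i',j')=
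 \begin{cases}
  \mu^{j'-1}(1-\mu)(\mu-\nu),&j'<i,\\
  \mu^{i-1}\bigl(\mu(1-\kappa)-\nu(1-\mu)\bigr),&j'=i.
 \end{cases}
\]
Both expressions are nonnegative.
\end{proof}

\section{Intertwining relations}
\label{sec:intertwining}

\subsection{Swap operators}

Let $(z,s,s')\in\mathcal R$, and take $(\mu,\nu,\kappa)$ from
\eqref{eq:cross}. For $n\ge2$, the \emph{swap operator} $P^{(n)}_{z,s,s'}$
replaces $(g_{n-1},g_n)$ by $(g_{n-1}',g_n')$ with probability
$W_{\mu,\nu,\kappa}(g_n,g_{n-1};g_{n-1}',g_n')$. For $n=1$ it replaces $g_1=i$
by $j'$ with probability
\begin{equation}\label{eq:bdry}
 \lim_{m\to\infty}W_{\mu,\nu,\kappa}(i,m;m+i-j',j')
 =\sum_{k=0}^i\varphi_{\mu,0}(k\mid i)\,
 \varphi_{q^{i-k}\kappa,\,\nu}(j'-k\mid\infty).
\end{equation}
All other coordinates stay fixed, so in the exclusion picture only $x_n$
moves. By Propositions~\ref{prop:connection} and~\ref{prop:nonneg}, these are
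Markov operators. For $n=1$ we also use that the right side of
\eqref{eq:bdry} sums to one over $j'$, by the $q$-binomial theorem.

\begin{theorem}\label{thm:swap}
Let $n\ge1$, $(u_n/u_{n-1},s_{n-1},s_n)\in\mathcal R$, and
$P^{(n)}=P^{(n)}_{u_n/u_{n-1},s_{n-1},s_n}$. Then
$TP^{(n)}=P^{(n)}T_{\sigma_{n-1}}$ on $\Omega$. Under \eqref{eq:tailT}, the
same holds on $\mathscr G$.
\end{theorem}

\begin{proof}
Let $n\ge2$. On both sides, the updates at sites $0,\ldots,n-2$ are the same
and produce $h_{n-2}$. Use the labels \eqref{eq:labels} with
$(u,s)=(u_{n-1},s_{n-1})$ and $(u',s')=(u_n,s_n)$. Under $TP^{(n)}$, the
triple $(h_{n-2},g_{n-1},g_n)$ is acted on by the left side of
\eqref{eq:YBE}. Under $P^{(n)}T_{\sigma_{n-1}}$ it is acted on by the right
side. The output consists of the final values at sites $n-1$ and $n$, together
with $h_n$, and by Proposition~\ref{prop:YBE} it has the same law in both
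cases. Given $h_n$, the remaining updates again coincide.

For $n=1$, apply \eqref{eq:YBE} to the triple $(0,m,g_1)$, and fix the last
two output coordinates. Each side is a sum of at most $J+1$ terms, indexed by
the number of horizontal paths from site $0$ to site $1$. Let $m\to\infty$ in
each term, using \eqref{eq:h0} and \eqref{eq:bdry}. This gives the same
equality of laws.
\end{proof}

\subsection{Shift operator}

Assume that $(u_n/u_0,s_0,s_n)\in\mathcal R$ for all $n\ge1$. The \emph{shift
operator} is
\[
 B=P^{(1)}_{u_1/u_0,s_0,s_1}\,P^{(2)}_{u_2/u_0,s_0,s_2}\,
 P^{(3)}_{u_3/u_0,s_0,s_3}\cdots.
\]
Only the $k$-th and $(k+1)$-st factors change $g_k$, so $B$ is a Markov
operator on $\Omega$. By \eqref{eq:escape}, it preserves $\mathscr G$ under
the second tail condition of \cite{PS24}, namely
\begin{equation}\label{eq:tailB}
 \limsup_{n\to\infty}\frac{s_n^2-s_0s_nu_n/u_0}{1-s_0s_nu_n/u_0}<1.
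\end{equation}

\begin{theorem}\label{thm:shift}
We have $TB=BT_{\mathsf{sh}}$ on $\Omega$. Under \eqref{eq:tailT} and
\eqref{eq:tailB}, the same holds on $\mathscr G$.
\end{theorem}

\begin{proof}
Let $B_N$ be the product of the first $N$ factors of $B$. By
Theorem~\ref{thm:swap}, $TB_N=B_NT_N$, where $T_N$ carries the parameters in
the order $1,2,\ldots,N,0,N+1,\ldots$. Consider the coordinates
$g_1,\ldots,g_{N-1}$. Their values after $B_N$ are their values after $B$.
Under both $T_N$ and $T_{\mathsf{sh}}$ they evolve autonomously, and by the
same rule. So these coordinates have the same law under $TB$ and under
$BT_{\mathsf{sh}}$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\section{Application to the continuous time $q$-TASEP}
\label{sec:qTASEP}

\subsection{Mapping $q$-TASEP back in time}

Fix a bounded sequence of speeds $\alpha_k>0$, $k\ge0$. In the $q$-TASEP, one
path moves from site $k$ to site $k+1$ at rate $\alpha_k(1-q^{g_k})$.
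Equivalently, $x_{k+1}$ jumps to the right by one at this rate. Denote the
generator on $\mathscr G$ by $\mathsf L_\alpha$ and the semigroup by
$T_\alpha(t)$. We drop the index when all $\alpha_k=1$. The chain does not
explode, since paths enter at a constant rate and each jumps at a bounded
rate.

In the \emph{backwards $q$-TASEP}, for each $k\ge1$ and $0\le g'<g_k$, all but
$g'$ of the paths at site $k$ move to site $k-1$ at rate
\begin{equation}\label{eq:backrate}
 \frac{k\,(q)_{g_k}}{(q)_{g'}\,(1-q^{g_k-g'})}
 =-k\,\frac{\partial}{\partial\mu}\varphi_{\mu,0}(g'\mid g_k)\Big|_{\mu=1}.
\end{equation}
Denote the generator by $\mathsf B$ and the semigroup by $B(\tau)$. From any
state, this chain can reach only finitely many others. Finally, for
$\alpha_n\le\alpha_{n-1}$, let $P^{(n)}$ keep $g'$ of the paths at site $n$
with probability $\varphi_{\alpha_n/\alpha_{n-1},0}(g'\mid g_n)$ and move the
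rest to site $n-1$.

\begin{theorem}\label{thm:qTASEP}
For all $t,\tau\ge0$,
\[
 T_\alpha(t)\,P^{(n)}=P^{(n)}\,T_{\sigma_{n-1}\alpha}(t),\qquad
 T(t)\,B(\tau)=B(\tau)\,T(e^{-\tau}t).
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Two derivations.} We claim that
\[
 \Delta[f]=-(1-q)\,[wf],\qquad \Gamma[f]=-[w\,\partial_wf]
\]
extend to derivations of $\mathcal A$. Put $\rho(f,h)=[f][wh]-q[wf][h]$.
Relation \eqref{eq:relation} says that $\rho(h,h)=0$, and hence
$\rho(f,h)+\rho(h,f)=0$. Each of our two maps has the form $[f]\mapsto[Af]$,
where $A(wf)=w\,Af+c\,wf$ for a constant $c$. The Leibniz rule sends
$\rho(h,h)$ to $\rho(Ah,h)+\rho(h,Ah)+c\rho(h,h)=0$, which proves the claim.
Since $[w\partial_w,w]=w$, we have
\begin{equation}\label{eq:commutator}
 \Gamma\Delta-\Delta\Gamma=-\Delta
\end{equation}
on the generators, and therefore on $\mathcal A$.

\smallskip
\emph{Step 2. The generators.} For now, let $g_0$ be finite. Put
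$e_k=\prod_{r<k}(1-w/\alpha_r)$ for $k\ge0$, and let $\m_\alpha$ be the column
vector with entries $\cdots[e_1]^{g_1}[e_0]^{g_0}$. These entries are linearly
independent by Lemma~\ref{lem:independence}. We have
$we_k=\alpha_k(e_k-e_{k+1})$, so \eqref{eq:relation} with $h=e_k$ gives
\[
 \Delta\bigl([e_k]^g\bigr)=-(1-q^g)\,[we_k]\,[e_k]^{g-1}
 =\alpha_k(1-q^g)\bigl([e_{k+1}][e_k]^{g-1}-[e_k]^g\bigr).
\]
That is, $\Delta\m_\alpha=\mathsf L_\alpha\m_\alpha$.

Exchanging $\alpha_{n-1}$ and $\alpha_n$ changes only $e_n$. With $h=e_{n-1}$,
we have $[e_{n-1}]=\ell_0$, and $[e_n]$ changes from $\ell_{1/\alpha_{n-1}}$
to $\ell_{1/\alpha_n}$. So \eqref{eq:ncbinomial} with $b=0$ gives
$\m_\alpha=P^{(n)}\m_{\sigma_{n-1}\alpha}$.

Now let all $\alpha_k=1$, so that $e_k=(1-w)^k$. Then $\Gamma[e_0]=0$. For
$k\ge1$ and $h=e_{k-1}$, we have $[e_{k-1}]=\ell_0$, $[e_k]=\ell_1$, and
$\Gamma[e_k]=k[we_{k-1}]=-k\,\partial_\mu\ell_\mu$. By \eqref{eq:ncbinomial},
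\[
 \Gamma\bigl([e_k]^g\bigr)=-k\,\partial_\mu\bigl(\ell_\mu^{\,g}\bigr)
 \Big|_{\mu=1}
 =-k\sum_{g'=0}^g\partial_\mu\varphi_{\mu,0}(g'\mid g)\Big|_{\mu=1}\,
 [e_k]^{g'}[e_{k-1}]^{g-g'}.
\]
The coefficients sum to zero, so \eqref{eq:backrate} shows that
$\Gamma\m=\mathsf B\m$.

Apply $\Delta$ to $\m_\alpha=P^{(n)}\m_{\sigma_{n-1}\alpha}$, and apply
\eqref{eq:commutator} to $\m$. Linear independence gives
\begin{equation}\label{eq:generators}
 \mathsf L_\alpha P^{(n)}=P^{(n)}\mathsf L_{\sigma_{n-1}\alpha},\qquad
 \mathsf L\mathsf B=(\mathsf B-1)\mathsf L.
\end{equation}
Each matrix entry here is a finite sum of polynomials in $q$, and depends on
$g_0$ only through $q^{g_0}$. Specializing $q\in[0,1)$ and letting
$g_0\to\infty$, we obtain \eqref{eq:generators} on $\mathscr G$.

\smallskip
\emph{Step 3. The semigroups.} Since $\mathsf B$ reaches finitely many states
from each state, we may sum the exponential series in
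$\mathsf L\mathsf B^r=(\mathsf B-1)^r\mathsf L$. This gives
$\mathsf LB(\tau)=B(\tau)\,e^{-\tau}\mathsf L$. So in both cases we have a
relation $\mathsf L_\alpha\Lambda=\Lambda\mathsf L_\beta$, where $\Lambda$ is
a stochastic matrix with finitely supported rows. For bounded $f$, the
function $v(t)=\Lambda T_\beta(t)f$ is bounded and solves
$\partial_tv=\mathsf L_\alpha v$ with $v(0)=\Lambda f$. The chain $\g(\cdot)$
with generator $\mathsf L_\alpha$ does not explode, so $v(t-r,\g(r))$,
$0\le r\le t$, is a bounded local martingale. Taking expectations gives
$v(t)=T_\alpha(t)\Lambda f$, as required.
\end{proof}

\subsection{Two cars and Poisson processes}
\label{sub:cars}

\begin{corollary}\label{cor:cars}
Let $\alpha_n\le\alpha_{n-1}$. Run one $q$-TASEP with speeds $\alpha$ from
$\hat\g$, and another with speeds $\sigma_{n-1}\alpha$ from the law
$P^{(n)}(\hat\g,\cdot)$. The trajectories $\{x_k(t)\colon k\ne n,\ t\ge0\}$
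have the same joint law in the two systems.
\end{corollary}

\begin{proof}
Let $f_1,\ldots,f_r$ be operators of multiplication by bounded functions of
$(x_k)_{k\ne n}$. They commute with $P^{(n)}$, and $P^{(n)}1=1$. Moving
$P^{(n)}$ from right to left by Theorem~\ref{thm:qTASEP}, we get
\[
 T_\alpha(t_1)f_1\cdots T_\alpha(t_r)f_r\,1
 =P^{(n)}\,T_{\sigma_{n-1}\alpha}(t_1)f_1\cdots
 T_{\sigma_{n-1}\alpha}(t_r)f_r\,1.
\]
Thus all finite-dimensional distributions agree.
\end{proof}

For $q=0$, the operator $P^{(1)}$ replaces $g_1$ by $\min(G,g_1)$, where
$\mathbb P(G\ge k)=(\alpha_1/\alpha_0)^k$. The first two particles evolve
autonomously, so Corollary~\ref{cor:cars} contains the two-car theorem
\cite[Theorem 1.2]{PS24}.

\begin{remark}
In \cite[Theorem 1.3]{PS24}, $y$ is a Poisson walk of rate $\alpha_1<\alpha_0$.
A second walk $x\ge y$ jumps up at rate $\alpha_0$ when $x>y$. When $x=y$, it
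jumps at rate $\alpha_0-\alpha_1$ and is also pushed by the jumps of $y$. The
theorem asserts that $x$ is a Poisson walk of rate $\alpha_0$. This holds
because, in every state of the pair $(x,y)$, the coordinate $x$ increases by
one at total rate $\alpha_0$.
\end{remark}

\section{Bijectivisation and coupling of trajectories}
\label{sec:coupling}

Take the setting of Theorem~\ref{thm:swap} on $\mathscr G$, and abbreviate
$P=P^{(n)}$, $T'=T_{\sigma_{n-1}}$. A \emph{bijectivisation} of $TP=PT'$
consists of probability distributions $D(\g'\to\cdot\mid\g,\dd')$ and
$U(\dd\to\cdot\mid\g,\dd')$ such that
\begin{equation}\label{eq:balance}
 T(\g,\g')\,P(\g',\dd')\,D(\g'\to\dd\mid\g,\dd')
 =P(\g,\dd)\,T'(\dd,\dd')\,U(\dd\to\g'\mid\g,\dd').
\end{equation}
One exists by Theorem~\ref{thm:swap}: take $D$ proportional to
$P(\g,\dd)T'(\dd,\dd')$ and $U$ proportional to $T(\g,\g')P(\g',\dd')$. When
$TP(\g,\dd')=0$, the choice is arbitrary.

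For fixed $\g$ and $\dd'$, path conservation determines the vertices at all
sites other than $n-1$ and $n$, and these vertices are the same on both sides
of $TP=PT'$. So the two sides are those of a single instance of
\eqref{eq:YBE} (or of its limit, if $n=1$) times a common factor. Hence the
operators built in \cite[Section 7.3]{PS24} from any bijectivisation of the
Yang--Baxter equation satisfy \eqref{eq:balance}.

Fix $\hat\g\in\mathscr G$ and $M\ge1$. Let $\mathfrak T$ be the law of the
chain $(\g(t))_{0\le t\le M}$ with transition matrix $T$ started at $\hat\g$.
Let $\mathfrak T'$ be the law of the chain $(\dd(t))_{0\le t\le M}$ with
transition matrix $T'$ and initial law $P(\hat\g,\cdot)$.

\begin{theorem}\label{thm:coupling}
For any bijectivisation, the following two procedures give the same joint law
of $(\g(t),\dd(t))_{0\le t\le M}$. Its marginals are $\mathfrak T$ and
$\mathfrak T'$.
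\begin{enumerate}
 \item \textnormal{(Future to past)} Sample $\g(\cdot)$ from $\mathfrak T$ and
 $\dd(M)$ from $P(\g(M),\cdot)$. For $t=M-1,\ldots,0$, sample $\dd(t)$ from
 $D(\g(t+1)\to\cdot\mid\g(t),\dd(t+1))$.
 \item \textnormal{(Past to future)} Sample $\dd(\cdot)$ from $\mathfrak T'$
 and put $\g(0)=\hat\g$. For $t=0,\ldots,M-1$, sample $\g(t+1)$ from
 $U(\dd(t)\to\cdot\mid\g(t),\dd(t+1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix two trajectories with $\g(0)=\hat\g$. Write $T_t$, $T'_t$, $D_t$, $U_t$
for the weights of the step between times $t$ and $t+1$, and put
$P_t=P(\g(t),\dd(t))$. Then \eqref{eq:balance} reads
$T_tP_{t+1}D_t=P_tT'_tU_t$. Using it for $t=M-1,\ldots,0$, we get
\[
 \Bigl(\prod_{t<M}T_t\Bigr)P_M\Bigl(\prod_{t<M}D_t\Bigr)
 =P_0\Bigl(\prod_{t<M}T'_t\Bigr)\Bigl(\prod_{t<M}U_t\Bigr).
\]
The two sides are the probabilities of our pair of trajectories under the two
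procedures. The first procedure has $\g$-marginal $\mathfrak T$ by
construction, and the second has $\dd$-marginal $\mathfrak T'$.
\end{proof}

The argument uses only \eqref{eq:balance}, so it applies equally to any
bijectivisation of $TB=BT_{\mathsf{sh}}$.

\end{document}
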